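\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ball}{\operatorname{Ball}}

\begin{document}

\title[Weak* closed function algebras]{Weak* closed function algebras and weak amenability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We settle, for weak* closed algebras, the problem of whether a weakly amenable uniform algebra must be selfadjoint. Namely, a weak* closed unital subalgebra of a commutative von Neumann algebra is either selfadjoint, or has an infinite dimensional space of bounded derivations into its dual. Along the way we show that the peak point conjecture is true for such algebras, and that only the selfadjoint ones are regular. We also prove that the Shilov boundary of a weakly amenable commutative unital Banach algebra is its whole character space, and that a uniform algebra whose bidual is weakly amenable is $C(X)$.
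\end{abstract}

\maketitle

\section{Introduction}

Much of the theory of function algebras is concerned with conditions which force a uniform algebra on a compact space $X$ to be all of $C(X)$. Several natural conditions are known not to suffice. McKissick \cite{McK} found a proper uniform algebra which is regular, and Cole \cite{Cole} disproved the `peak point conjecture' by finding one for which every character is a peak point. On the other hand, Sheinberg \cite{Sh} showed that an amenable uniform algebra is $C(X)$. It is a long-standing question whether amenability may be replaced here by the {\em weak amenability} of Bade, Curtis and Dales \cite{BCD}; see the survey \cite{FH}. In the present paper we answer this question for weak* closed algebras, and we show that in this category the examples of McKissick and Cole have no counterpart. No assumption is made about generators, or about the existence of weak* continuous characters.

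We will use the following notation throughout. For a commutative unital Banach algebra $B$ we write $\Sigma_B$ for the character space and $\Gamma_B$ for the Shilov boundary, and we write $a(x)$ for the value of $x \in \Sigma_B$ at $a \in B$. A closed set $K \subset \Sigma_B$ is {\em $B$-convex} if it contains every $x$ such that $|a(x)| \leq \sup_K |a|$ for all $a \in B$. The algebra is {\em regular} if for each closed $K$ and each $x \notin K$ some $a \in B$ vanishes on $K$ but not at $x$. A {\em derivation} into the Banach dual $B^*$ is a linear map $D : B \to B^*$ with
$$D(ab)(c) = D(a)(bc) + D(b)(ac), \qquad a, b, c \in B .$$
Since $B$ is commutative the inner derivations are zero, so that $H^1(B,B^*)$ is simply the space of bounded derivations. We say that $B$ is {\em weakly amenable} if this space is $(0)$. The letter $M$ denotes a commutative von Neumann algebra, and $A$ denotes a weak* closed subalgebra of $M$ containing $1$. We identify $M$ with $C(\Omega)$, and functionals on $M$ with measures on the compact space $\Omega$.

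\begin{theorem} \label{main}
For a weak* closed unital subalgebra $A$ of a commutative von Neumann algebra, the following are equivalent:
\begin{enumerate}
\item[(i)] $A$ is selfadjoint.
\item[(ii)] $A$ is weakly amenable.
\item[(iii)] $H^1(A,A^*)$ is finite dimensional.
\item[(iv)] Every closed subset of $\Sigma_A$ is $A$-convex.
\item[(v)] $A$ is regular.
\item[(vi)] Every point of $\Sigma_A$ belongs to the Choquet boundary of $A$ (equivalently, is a peak point in the generalized sense).
\end{enumerate}
\end{theorem}

In Section 2 we show that an algebra which is not selfadjoint contains functions which are nearly inner, and that these may be localized on sets which are negligible for any given measure. In Section 3 we use weak* compactness to splice infinitely many of them into one function. This produces a closed set which is not $A$-convex, and gives the peak point theorem. In Section 4, which is independent of the earlier sections, we construct derivations from any such set. The results are assembled in Section 5, where we also treat biduals and ultrapowers.

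The singly generated case of Theorem \ref{main} follows from Sarason's description of the weak* closure of the polynomials \cite{Sar}, which supplies analytic discs, and hence point derivations. For general uniform algebras point derivations are not enough. Cole \cite{Cole} constructed algebras with $\Gamma_B \neq \Sigma_B$ which have none (see also \cite{Izzo}), and Feinstein \cite{F} showed that a uniform algebra with no nonzero bounded point derivations need not be weakly amenable. The existence of nearly inner functions in a proper uniform algebra, and of an inner function in its bidual, belongs to the circle of ideas around work of Garling and Kislyakov's solution of Glicksberg's problem (see \cite{Kis,GK}). Thus we claim no novelty for Lemmas \ref{hw} and \ref{inner}, whose short proofs are included because we need normal functionals, nor for Theorem \ref{splice} in the special case of a bidual. Our splicing is in the tradition of the peak function arguments of Amar and Lederer \cite{AL} and Havin \cite{Hav}. The derivations in Section 4 are abstract versions of the Littlewood--Paley integrals which give derivations on the disc algebra (see \cite{CH}), and the use of martingales to model representing measures is familiar from, for example, \cite{BS}.

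Finally, we should be clear about the scope of these results. We do not settle the weak amenability question for algebras which are only norm closed. For these we obtain the necessary condition in Corollary \ref{convex}, and the characterizations of $C(X)$ in Corollary \ref{bidual}.

\section{Some results on nearly inner functions}

We will need the theorem of Hoffman and Wermer \cite{HW}: if $B$ is a uniform algebra on $X$ and $\re B$ is uniformly closed, then $B = C(X)$. After identifying the points which are not separated, this says that a closed unital subalgebra of $C(\Omega)$ with closed real part is selfadjoint. We recall too that the total variation of a normal functional on $M$ is normal, and that the product of a normal functional with an element of $M$ is normal.

\begin{lemma} \label{hw}
If $A$ is not selfadjoint, then
$$\sup \{ \dist(u,A) : u \in \re A , \ \Vert u \Vert \leq 1 \} = 1 .$$
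\end{lemma}

\begin{proof}
Suppose that the supremum is less than some $c < 1$, and let $u_0 \in \re A$. Given $u_{k-1} \in \re A$, choose $a_k \in A$ with $\Vert u_{k-1} - a_k \Vert \leq c \Vert u_{k-1} \Vert$, and set $u_k = u_{k-1} - \re a_k$. Then $\Vert u_k \Vert \leq c^k \Vert u_0 \Vert$ and $\Vert a_k \Vert \leq 2 c^{k-1} \Vert u_0 \Vert$. Hence $u_0 = \re a$, where $a = \sum_k a_k \in A$ has norm at most $2 (1-c)^{-1} \Vert u_0 \Vert$. It follows that every absolutely convergent series in $\re A$ is the real part of an absolutely convergent series in $A$. Thus $\re A$ is complete, and $A$ is selfadjoint by the Hoffman--Wermer theorem.
\end{proof}

\begin{lemma} \label{inner}
Suppose that $A$ is not selfadjoint, and that $\delta > 0$. Then there exist $f \in \Ball(A)$ and a normal state $\nu$ of $M$ such that
$$\nu(1 - |f|) \leq \delta , \qquad |\nu(fa)| \leq \delta \Vert a \Vert \quad \text{for all } a \in A .$$
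\end{lemma}

\begin{proof}
Since $A$ is weak* closed, $M/A$ is isometrically the dual of the space of normal functionals annihilating $A$. By Lemma \ref{hw} we may therefore find $h_k \in A$ and normal functionals $\mu_k$ annihilating $A$, such that, with $u_k = \re h_k$,
$$\Vert u_k \Vert \leq 1, \qquad \Vert \mu_k \Vert \leq 1, \qquad 0 \leq \mu_k(u_k) \to 1 .$$
Write $\mu_k = \theta_k m_k$, where $m_k = |\mu_k|$ and $|\theta_k| = 1$. Clearly $m_k(1) \to 1$. Also
$$\int |\theta_k - u_k|^2 \, dm_k \leq 2 - 2 \mu_k(u_k) \to 0 ,$$
so that $\Vert \mu_k - u_k m_k \Vert \to 0$. In particular $m_k(u_k) \to 0$, because $\mu_k(1) = 0$. Furthermore,
$$m_k(1 - u_k^2) \leq 2 m_k(1 - |u_k|) \leq 2 - 2 \mu_k(u_k) \to 0 .$$

Let $t = 1/\delta$, and set
$$\nu_k = (1 + u_k) m_k , \qquad f_k = e^{t(h_k - 1)} .$$
Then $\nu_k$ is positive and normal, and $\nu_k(1) \to 1$. We have $f_k \in A$ and $|f_k| = e^{-t(1-u_k)} \leq 1$. Since $1 - |f_k| \leq t(1 - u_k)$,
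$$\nu_k(1 - |f_k|) \leq t \, m_k(1 - u_k^2) \to 0 .$$
Now write $1 + u_k = 2 u_k + (1 - u_k)$, and note that $s e^{-ts} \leq \delta/e$ for $s \geq 0$. Since $\mu_k(f_k a) = 0$, we obtain for $a \in \Ball(A)$ that
$$|\nu_k(f_k a)| \leq 2 \Vert \mu_k - u_k m_k \Vert + m_k \big( (1 - u_k) e^{-t(1-u_k)} \big) \leq 2 \Vert \mu_k - u_k m_k \Vert + \delta/e .$$
Thus we may take $f = f_k$ and $\nu = \nu_k/\nu_k(1)$, for $k$ large enough.
\end{proof}

\medskip

{\bf Remark.} The last two proofs apply equally to a proper uniform algebra $B \subset C(X)$, if the word `normal' is deleted. One uses the Hahn--Banach theorem to choose the measures $\mu_k$.

\medskip

In the next result the function $p$ plays the role of a characteristic function. It is close to $1$ where the new state lives, and close to $0$ where the prescribed measure $\sigma$ lives.

\begin{proposition} \label{local}
Suppose that $A$ is not selfadjoint, that $\sigma$ is a positive functional on $M$, and that $\epsilon > 0$. Then there exist $g \in \Ball(A)$, $p \in A$, and a normal state $\omega$ of $M$, such that:
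\begin{enumerate}
\item[(a)] $\omega(1 - |g|) \leq \epsilon$, and $|\omega(ga)| \leq \epsilon \Vert a \Vert$ for all $a \in A$.
\item[(b)] $|p| + |1 - p| \leq 1 + \epsilon$.
\item[(c)] $\sigma(|p|) \leq \epsilon$ and $\omega(|1 - p|) \leq \epsilon$.
\end{enumerate}
\end{proposition}

\begin{proof}
We begin by choosing three functions in the disc algebra. We write $d\zeta$ for normalized Lebesgue measure on the circle $\T$. Fix $\alpha \in (0,1)$ with $\kappa = \cos(\alpha \pi/2) \geq (1 + \epsilon)^{-1}$, and for $R > 0$ let
$$q(z) = \frac{1}{1 + w(z)} , \qquad w(z) = R (1 - z)^\alpha , \qquad |z| \leq 1 .$$
Since $\re w \geq \kappa |w|$, we have $|q| \leq 1$ and
\begin{equation} \label{lens}
|q| + |1 - q| = \frac{1 + |w|}{|1 + w|} \leq \frac{1 + |w|}{1 + \kappa |w|} \leq 1 + \epsilon .
\end{equation}
As $R \to \infty$, $q(z) \to 0$ for $z \neq 1$. So we may fix $R$ with $\Vert \sigma \Vert \int_\T |q| \, d\zeta \leq \epsilon$. Because $|q|$ is subharmonic,
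\begin{equation} \label{mean}
\Vert \sigma \Vert \int_\T |q(\zeta z)| \, d\zeta \leq \epsilon , \qquad |z| \leq 1 .
\end{equation}
Next, for $0 < r < 1$ let
$$b(z) = \frac{z - r}{1 - rz} , \qquad k(z) = \frac{\sqrt{1 - r^2}}{1 - rz} .$$
On $\T$ the function $|k|^2$ is the Poisson kernel at $r$, and
\begin{equation} \label{mob}
b(\zeta) |k(\zeta)|^2 = \zeta \, k(\zeta)^2 , \qquad \zeta \in \T .
\end{equation}
Since $q$ is continuous and $q(1) = 1$, we may fix $r$ so that $\int_\T |1 - q| \, |k|^2 \, d\zeta < \epsilon$.

Let $f_j$ and $\nu_j$ be as in Lemma \ref{inner}, with $\delta = 1/j$. By (\ref{mean}) and Fubini's theorem there is a $\zeta \in \T$ with $\sigma(|q(\zeta f_j)|) \leq \epsilon$. The conclusions of Lemma \ref{inner} are unaffected if $f_j$ is replaced by $\zeta f_j$, and so we may assume that
\begin{equation} \label{small}
\sigma(|q(f_j)|) \leq \epsilon \quad \text{for all } j .
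\end{equation}
The distribution of $f_j$ under $\nu_j$ is a probability measure on the closed disc. Any weak* cluster point of these distributions is carried by $\T$. It also annihilates $z^n$ for $n \geq 1$, as one sees by taking $a = f_j^{n-1}$. Hence it equals $d\zeta$. That is,
\begin{equation} \label{haar}
\nu_j(\varphi(f_j)) \to \int_\T \varphi \, d\zeta
\end{equation}
for every continuous function $\varphi$ on the closed disc.

Put $g_j = b(f_j) \in \Ball(A)$, $p_j = q(f_j) \in A$, and $\omega_j = |k(f_j)|^2 \nu_j$. By (\ref{haar}),
$$\omega_j(1) \to 1 , \qquad \omega_j(1 - |g_j|) \to 0 , \qquad \lim_j \, \omega_j(|1 - p_j|) < \epsilon .$$
Let $\varphi(z) = \big| b(z) |k(z)|^2 - z k(z)^2 \big|$, which vanishes on $\T$ by (\ref{mob}). For $a \in \Ball(A)$ we have
$$|\omega_j(g_j a)| \leq |\nu_j(f_j \, k(f_j)^2 a)| + \nu_j(\varphi(f_j)) \leq \frac{1}{j} \Vert k \Vert_\infty^2 + \nu_j(\varphi(f_j)) .$$
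The right side does not depend on $a$, and it tends to $0$ by (\ref{haar}). In view of (\ref{lens}) and (\ref{small}), we may take $g = g_j$, $p = p_j$, and $\omega = \omega_j/\omega_j(1)$, for $j$ large enough.
\end{proof}

\section{A peak point theorem for weak* closed algebras}

We now remove the errors in Lemma \ref{inner}. The price is that the state need no longer be normal.

\begin{theorem} \label{splice}
If $A$ is not selfadjoint, then there exist $F \in A$ and a state $\omega$ of $M$, such that $|F| = 1$ on the support of $\omega$, and $\omega(Fa) = 0$ for all $a \in A$.
\end{theorem}

\begin{proof}
Choose $g_n, p_n, \omega_n$ inductively for $n \geq 1$, by applying Proposition \ref{local} with $\epsilon = 2^{-n}$ and $\sigma = \omega_1 + \cdots + \omega_{n-1}$. Define elements of $A$ by
$$F_0 = 0, \qquad F_n = (1 - p_n) F_{n-1} + p_n g_n .$$
By part (b) of the proposition, $\Vert F_n \Vert \leq \prod_{k=1}^n (1 + 2^{-k}) \leq 3$. Since $A$ is weak* closed, the sequence $(F_n)$ has a weak* cluster point $F \in A$.

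We have
$$F_j - g_j = (1 - p_j)(F_{j-1} - g_j), \qquad F_n - F_{n-1} = p_n (g_n - F_{n-1}) .$$
By part (c), $\omega_j(|1 - p_j|) \leq 2^{-j}$, and $\omega_j(|p_n|) \leq 2^{-n}$ if $n > j$. Hence for $n \geq j$,
$$\omega_j(|F_n - g_j|) \leq 4 \sum_{k = j}^n 2^{-k} \leq 8 \cdot 2^{-j} .$$
Because $\omega_j$ is normal, the function
$$x \mapsto \omega_j(|x|) = \sup \{ |\omega_j(xy)| : y \in \Ball(M) \}$$
is weak* lower semicontinuous on $M$. Thus $\omega_j(|F - g_j|) \leq 8 \cdot 2^{-j}$. Combining this with part (a), we see that
$$\omega_j \big( \big| 1 - |F| \big| \big) \leq 9 \cdot 2^{-j} , \qquad |\omega_j(Fa)| \leq 9 \cdot 2^{-j} \Vert a \Vert , \quad a \in A .$$
Let $\omega$ be a weak* cluster point of $(\omega_j)$ in the state space of $M$. Then $\omega$ annihilates $FA$. It also annihilates the nonnegative continuous function $\big| 1 - |F| \big|$ on $\Omega$, which therefore vanishes on the support of $\omega$.
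\end{proof}

\begin{lemma} \label{hull}
Let $B$ be a closed unital subalgebra of $C(X)$, for a compact Hausdorff space $X$. Suppose that $F \in B$, that $\omega$ is a probability measure on $X$ annihilating $FB$, and that $|F| = 1$ on the support of $\omega$. Then some closed subset of $\Sigma_B$ is not $B$-convex.
\end{lemma}

\begin{proof}
Let $Y$ be the support of $\omega$, let $K$ be the image of $Y$ in $\Sigma_B$, and let $B_Y$ be the closure of $B_{\vert Y}$ in $C(Y)$. Since $\omega$ annihilates $F B_Y$ but not $1$, the function $F$ is not invertible in $B_Y$. So some character of $B_Y$ vanishes at $F$. It induces a point $x \in \Sigma_B$ with $|a(x)| \leq \sup_K |a|$ for $a \in B$. However $x \notin K$, since $F(x) = 0$ while $|F| = 1$ on $K$.
\end{proof}

\begin{corollary} \label{peak} {\rm (Peak point theorem for weak* closed algebras)} \
If $A$ is not selfadjoint then some closed subset of $\Sigma_A$ is not $A$-convex. Consequently $A$ is not regular, and some point of $\Sigma_A$ lies outside the Choquet boundary.
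\end{corollary}

\begin{proof}
By the last two results there are a closed set $K \subset \Sigma_A$ and a point $x \notin K$, with $|a(x)| \leq \sup_K |a|$ for all $a \in A$. Any $a$ which vanishes on $K$ then vanishes at $x$, so that $A$ is not regular. By the Hahn--Banach theorem $x$ has a representing measure carried by $K$, and this is not the point mass at $x$.
\end{proof}

\medskip

{\bf Remark.} Weak* closedness cannot be dropped here, in view of the examples in \cite{McK,Cole}. It was needed twice: to make the states $\omega_j$ normal, and to place $F$ in $A$.

\section{Derivations and the local maximum principle}

Until Corollary \ref{convex}, $B$ is any uniform algebra, viewed as an algebra of functions on $\Sigma = \Sigma_B$, and $\Gamma = \Gamma_B$. We use Rossi's local maximum modulus principle (see \cite{Ros} or \cite[Section III.8]{Gam}) in the following form: if $W$ is a nonempty open subset of $\Sigma$ whose closure does not meet $\Gamma$, then the topological boundary $\partial W$ is nonempty, and $|a(x)| \leq \sup_{\partial W} |a|$ for all $x \in W$ and $a \in B$.

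For $\Sigma$-valued random variables $X_0, \ldots, X_N$, and $a \in B$, we write
$$\Delta_n a = a(X_n) - a(X_{n-1}) .$$

\begin{lemma} \label{walk}
Let $x_0 \in \Sigma$, let $S$ be a finite subset of $B$, let $U$ be an open set containing $\Gamma$, and let $\epsilon > 0$. There exist $\Sigma$-valued random variables $X_0 = x_0, X_1, \ldots, X_N$ on a finite probability space, such that:
\begin{enumerate}
\item[(a)] For each $a \in S$, the sequence $(a(X_n))$ is a martingale for the filtration generated by $(X_n)$.
\item[(b)] $|\Delta_n a| \leq \epsilon$ for all $a \in S$ and all $n$.
\item[(c)] $\mathbb{P}(X_N \notin U) \leq \epsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $(\Sigma \setminus U) \times \Gamma$ is compact and misses the diagonal, and $B$ separates points. So after enlarging $S$ we may assume that there is a $\delta \in (0,\epsilon]$ such that
$$d(x,y) = \max_{a \in S} |a(x) - a(y)|$$
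exceeds $\delta$ whenever $x \notin U$ and $y \in \Gamma$.

Let $x \notin U$, and let $W = \{ y : d(x,y) < \delta \}$. The closure of $W$ misses $\Gamma$, and $d(x, \cdot) = \delta$ on $\partial W$. By Rossi's principle and the Hahn--Banach theorem, $x$ has a representing measure on $\partial W$. Hence the vector $(a(x))_{a \in S}$ lies in the convex hull of the compact set $\{ (a(y))_{a \in S} : y \in \partial W \} \subset \mathbb{C}^S$. That is, there is a finitely supported probability measure $\pi_x$ on $\partial W$ with $\int a \, d\pi_x = a(x)$ for $a \in S$. For $x \in U$, let $\pi_x$ be the point mass at $x$.

Let $(X_n)$ be the Markov chain starting at $x_0$ with transition probabilities $\pi_x$. Up to any time $N$ it has only finitely many paths, and (a) and (b) are clear. If $X_N \notin U$ then none of the earlier $X_n$ lie in $U$, and so each of the $N$ steps has $d$-length $\delta$. Since martingale differences are orthogonal,
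$$N \delta^2 \, \mathbb{P}(X_N \notin U) \leq \sum_{a \in S} \sum_{n=1}^N \E |\Delta_n a|^2 \leq \sum_{a \in S} \Vert a \Vert^2 .$$
Thus (c) holds for large $N$.
\end{proof}

\begin{theorem} \label{der}
For each $x_0 \in \Sigma$ there exist a representing measure $\lambda$ for $x_0$ carried by $\Gamma$, and a conjugate linear contraction $y \mapsto D_y$ from $B$ into $H^1(B,B^*)$, such that
\begin{equation} \label{cov}
D_y(a)(1) = \int a \bar{y} \, d\lambda - a(x_0) \overline{y(x_0)} , \qquad a, y \in B .
\end{equation}
If $\Gamma \neq \Sigma$ then $H^1(B,B^*)$ is infinite dimensional.
\end{theorem}

\begin{proof}
Direct the triples $i = (S,U,\epsilon)$ by letting $S$ increase and $U$ and $\epsilon$ decrease, and fix an ultrafilter containing the tails of this directed set. All limits below are taken along this ultrafilter. For each $i$ choose $X_0, \ldots, X_N$ as in Lemma \ref{walk}, and for $a, c, y \in B$ define
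$$T_i(a,c,y) = \sum_{n=1}^N \E \big[ c(X_{n-1}) \, \Delta_n a \, \overline{\Delta_n y} \, \big] .$$
This is linear in $a$ and $c$, and conjugate linear in $y$. If $a \in S$ then $\sum_n \E |\Delta_n a|^2 \leq \Vert a \Vert^2$. So by the Cauchy--Schwarz inequality,
$$|T_i(a,c,y)| \leq \Vert a \Vert \, \Vert c \Vert \, \Vert y \Vert$$
as soon as $a, y \in S$. Hence $D_y(a)(c) = \lim_i T_i(a,c,y)$ exists, and defines a linear map $D_y : B \to B^*$ of norm at most $\Vert y \Vert$.

From the identity
$$\Delta_n(ab) = b(X_{n-1}) \Delta_n a + a(X_{n-1}) \Delta_n b + \Delta_n a \, \Delta_n b$$
we obtain
$$T_i(ab,c,y) - T_i(a,bc,y) - T_i(b,ac,y) = \sum_{n=1}^N \E \big[ c(X_{n-1}) \, \Delta_n a \, \Delta_n b \, \overline{\Delta_n y} \, \big] .$$
If $a, b, y \in S$ then $|\Delta_n y| \leq \epsilon$, and so the right side has modulus at most $\epsilon \Vert a \Vert \Vert b \Vert \Vert c \Vert$. Passing to the limit, we see that $D_y$ is a derivation.

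Let $\lambda$ be the weak* limit of the distributions of the terminal variables $X_N$. It represents $x_0$, since $\E \, a(X_N) = a(x_0)$ for $a \in S$. By Lemma \ref{walk} (c) it annihilates every continuous function which vanishes on a neighborhood of $\Gamma$, and so it is carried by $\Gamma$. For $a, y \in S$ the orthogonality of martingale differences gives
$$T_i(a,1,y) = \E \big[ a(X_N) \overline{y(X_N)} \, \big] - a(x_0) \overline{y(x_0)} ,$$
and (\ref{cov}) follows.

Finally, suppose that $x_0 \notin \Gamma$ and that $H^1(B,B^*)$ is finite dimensional. Let $K$ be the support of $\lambda$. If $y(x_0) = 0$ and $D_y = 0$, then taking $a = y$ in (\ref{cov}) shows that $y$ vanishes on $K$. Such $y$ form a subspace of finite codimension in $B$, so that $B_{\vert K}$ is finite dimensional. Since distinct characters are linearly independent, $K$ is finite. As $x_0 \notin K$, there is then an $a \in B$ with $a(x_0) = 1$ and $a_{\vert K} = 0$. This is impossible, since $\lambda$ represents $x_0$.
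\end{proof}

\begin{corollary} \label{convex}
Let $B$ be a commutative unital Banach algebra which is weakly amenable, or more generally for which $H^1(B,B^*)$ is finite dimensional. Then every closed subset of $\Sigma_B$ is $B$-convex. In particular $\Gamma_B = \Sigma_B$.
\end{corollary}

\begin{proof}
Suppose that $K \subset \Sigma_B$ is closed, that $x \notin K$, and that $|a(x)| \leq \sup_K |a|$ for all $a \in B$. Let $\rho : B \to C(K)$ be the restriction of the Gelfand transform, and let $B_K$ be the closure of its range. Then $x$ induces a character of $B_K$ which is not an evaluation at a point of $K$, whereas the Shilov boundary of $B_K$ is contained in $K$. By Theorem \ref{der}, $H^1(B_K,B_K^*)$ is infinite dimensional. The map $D \mapsto \rho^* \circ D \circ \rho$ takes this space into $H^1(B,B^*)$, and it is one-to-one because $\rho$ has dense range in $B_K$. This is a contradiction. For the last assertion take $K = \Gamma_B$.
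\end{proof}

\medskip

{\bf Remark.} In particular, the algebras in \cite{Cole,Izzo} which have a proper Shilov boundary but no nonzero bounded point derivations are not weakly amenable.

\section{Weak amenability of weak* closed algebras and biduals}

\begin{proof}[Proof of Theorem \ref{main}]
If (i) holds then $A = C(\Sigma_A)$, and (iv), (v) and (vi) follow from Urysohn's lemma. Commutative $C^*$-algebras are amenable \cite{Jo}, and so (ii) holds too. Clearly (ii) implies (iii), and (iii) implies (iv) by Corollary \ref{convex}. By Corollary \ref{peak}, each of (iv), (v) and (vi) implies (i).
\end{proof}

Thus for weak* closed function algebras all of the conditions lying between amenability and weak amenability coincide. One example is {\em simplicial triviality}, the vanishing of $H^n(A,A^*)$ for all $n \geq 1$. The theorem applies to the weak* closure in $L^\infty(\mu)$ of any uniform algebra on $X$, for any probability measure $\mu$ on $X$. By Fuglede's theorem it also applies to the weak* closed unital algebra generated by any commuting family of normal operators. For norm closed algebras we obtain:

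\begin{corollary} \label{bidual}
Let $B$ be a uniform algebra on $X$, and let ${\mathcal U}$ be a free ultrafilter on $\mathbb{N}$. The following are equivalent:
\begin{enumerate}
\item[(i)] $B = C(X)$.
\item[(ii)] The bidual $B^{**}$ is weakly amenable.
\item[(iii)] The ultrapower $B_{\mathcal U}$ is weakly amenable.
\end{enumerate}
\end{corollary}

\begin{proof}
If (i) holds then $B^{**}$ and $B_{\mathcal U}$ are commutative $C^*$-algebras, which gives (ii) and (iii).

The algebra $B^{**}$, with its Arens product, is the weak* closed subalgebra $B^{\perp \perp}$ of the commutative von Neumann algebra $C(X)^{**}$. If (ii) holds then $B^{\perp \perp}$ is selfadjoint by Theorem \ref{main}. Hence so is $B = B^{\perp \perp} \cap C(X)$, and (i) follows from the Stone--Weierstrass theorem.

Suppose that $B \neq C(X)$. By the Remark after Lemma \ref{inner}, there are $f_n \in \Ball(B)$ and states $\nu_n$ of $C(X)$ satisfying the conclusions of that lemma with $\delta = 1/n$. Now $B_{\mathcal U}$ is a closed unital subalgebra of the commutative $C^*$-algebra $C(X)_{\mathcal U}$. Let $F \in B_{\mathcal U}$ be the class of $(f_n)$, and let $\omega$ be the state $(x_n) \mapsto \lim_{\mathcal U} \nu_n(x_n)$. Then $|F| \leq 1$, $\omega(1 - |F|) = 0$, and $\omega$ annihilates $F B_{\mathcal U}$. By Lemma \ref{hull} and Corollary \ref{convex}, $B_{\mathcal U}$ is not weakly amenable. So (iii) implies (i).
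\end{proof}

\medskip

{\bf Remark.} The derivations constructed here are bounded, but we do not claim that they are weak* continuous. Also, we do not know whether a simplicially trivial uniform algebra which is only norm closed must be $C(X)$. This does not follow from Corollary \ref{bidual}, since it is not clear that simplicial triviality passes to biduals or to ultrapowers.

\end{document}
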